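\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,url}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}
\declaretheorem[name=Problem]{problem}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\ETFS}{\textbf{ETFS}}
\newcommand{\AETFS}{\textbf{AETFS}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cv}[1]{\langle #1\rangle}
\newcommand{\wI}{w_{\mathrm I}}
\newcommand{\wD}{w_{\mathrm D}}
\newcommand{\wS}{w_{\mathrm S}}

\title{String Sanitization Under Edit Distance: Simplified and Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given a string $W$ of length $n$, an integer $k$, and a set $\mathcal S$
of sensitive substrings of $W$. We seek a string, as close to $W$ as possible in
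edit distance, that avoids $\mathcal S$ and shows exactly the non-sensitive
length-$k$ substrings of $W$ in their original order. This is the {\ETFS}
problem if all members of $\mathcal S$ have length $k$, and the {\AETFS} problem
in general. Mieno, Pissis, Stougie and Sweering [CPM 2021] solved {\ETFS} in
$\Order(n^2\log^2k)$ time, also for weighted edit distance, and {\AETFS} in
$\Order(n^2\log^2n)$ time. We give short, elementary proofs of the following:
\begin{itemize}
  \item {\ETFS} and {\AETFS} are solvable in $\Order(n^2)$ time.
  \item With arbitrary weights, {\ETFS} is solvable in $\Order(n^2\log^2k)$ time.
\end{itemize}
We build the set of all feasible strings by $\Order(n)$ unions and
concatenations. Under unit costs, each of them is simulated in linear time on a
single row of edit distances.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a transport company wishes to release the sequence of stops visited
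by a passenger. Short stretches of this sequence are what a traffic analyst
needs. A few stretches, such as the one from the passenger's home to a clinic,
must stay secret. The company should therefore publish a sequence that omits the
secret stretches, keeps the others, and differs little from the truth.

Bernardini et al.~\cite{TKDD} modelled this task as the {\ETFS} problem
(\textbf{E}dit distance, \textbf{T}otal order, \textbf{F}requency,
\textbf{S}anitization). The stretches are the length-$k$ substrings of a string
$W$, and the output may use a new letter $\#$ as a separator. Mieno et
al.~\cite{MPSS} introduced the variant {\AETFS}, where the sensitive patterns may
have \textbf{A}rbitrary lengths.

\begin{example}
Let $W=\texttt{abcdef}$ and $k=3$. If \texttt{bcd} is the only sensitive pattern,
the output must show \texttt{abc}, \texttt{cde}, \texttt{def}, and
\texttt{abc\#cdef} is optimal, at distance $2$. If instead \texttt{abcde} is the
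only sensitive pattern, all four length-$3$ substrings must be shown, but the
first three may not be merged. Then \texttt{abc\#bcdef} and \texttt{abcd\#cdef}
are both optimal, at distance $3$.
\end{example}

The first algorithm for {\ETFS} aligned $W$ with a regular expression in
$\Order(n^2k|\Sigma|)$ time~\cite{TKDD}. Bernardini et al.~\cite{CPM20} lowered
this to $\Order(n^2k)$ and proved that no strongly subquadratic algorithm exists
under the Strong Exponential Time Hypothesis. The best bounds we know of are
those of Mieno et al.~\cite{MPSS}: $\Order(n^2\log^2k)$ for {\ETFS}, with
arbitrary weights, and $\Order(n^2\log^2n)$ for {\AETFS}, with unit costs. Their
proof prunes and merges a decision tree of dynamic programming tables into a
graph with $\Order(n^2)$ nodes, and then contracts and copies paths of this graph
along dyadic intervals. The tables are evaluated with a lookup
structure~\cite{BG} that rests on planar multiple-source shortest
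paths~\cite{Klein} and on the SMAWK algorithm~\cite{SMAWK}.

\paragraph*{Our Results and Techniques}
One algorithm handles both problems, with no logarithmic factors.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Under unit costs, {\AETFS}, and hence {\ETFS}, is solvable in $\Order(n^2)$ time.
\end{restatable}

The output is made of runs of merged patterns. The possible starts of a run that
ends with a given pattern form an interval, and both ends of this interval only
move forward. Hence the union over all starts can be maintained like an aggregate
over a sliding window, and $\Order(n)$ operations on languages produce all
feasible strings. This replaces the decision graph and its contraction. Moreover,
the strings appended by these operations are prefixes and suffixes of a few
\emph{blocks} of total length $\Order(n)$. The distances from such a string to
all substrings of $W$ are described by $2n$ pairs of integers, found by one sweep
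over the block. This replaces the lookup structure.

Only the evaluation of the operations depends on the costs. Changing it recovers
the weighted result of~\cite{MPSS}, again without planar data structures or
SMAWK.

\begin{restatable}{theorem}{weightedthm}\label{thm:weighted}
For arbitrary positive costs of insertion, deletion and substitution, {\ETFS} is
solvable in $\Order(n^2\log^2k)$ time.
\end{restatable}

Our contribution is the reduction to $\Order(n)$ operations on prefixes and
suffixes of blocks. The ingredients have the following sources, and we prove each
in the form we need. Lemma~\ref{lem:profile} is an edit distance version of
all-substrings, or semi-local, comparison~\cite{Schmidt,ACS,Tiskin}.
Lemma~\ref{lem:append} is essentially Gawrychowski's product of a vector with a
unit-Monge matrix~\cite{Gawrychowski}. Lemma~\ref{lem:program} adapts the
two-stack method for sliding windows (see~\cite{THS}). Describing the feasible
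strings as a language goes back to~\cite{TKDD}, and the normal form in
Lemma~\ref{lem:gadget} follows~\cite{MPSS}. Lemma~\ref{lem:wappend} uses dyadic
squares as in~\cite{MPSS}, with tables built recursively in the manner of
Apostolico et al.~\cite{AALM}.

\paragraph*{Paper Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:profiles} shows how
to append a prefix or suffix of a block, and Section~\ref{sec:arbitrary} builds
the feasible strings. Section~\ref{sec:algorithms} concludes the proof of
Theorem~\ref{thm:main} and then adds weights.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings}
Fix a string $W=W[0]\cdots W[n-1]$ over $\Sigma$, an integer $1<k<n$, and a letter
$\#\notin\Sigma$. We write $W[j\dd t)=W[j]\cdots W[t-1]$, and $\varepsilon$ for
the empty string. The edit distance $d(X,V)$ is the least cost of an alignment
that turns $V$ into $X$ by insertions, deletions and substitutions. All three
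cost $1$, except in Section~\ref{sec:weighted}. For a statement $\phi$, we let
$[\phi]$ be $1$ if $\phi$ holds and $0$ otherwise.

\paragraph*{The {\ETFS} and {\AETFS} Problems}
As in~\cite{MPSS}, the set $\mathcal S$ of \emph{sensitive patterns} is given by
the intervals of all their occurrences in $W$. None of these intervals contains
another, so there are at most $n$ of them. A string is \emph{clean} if it
contains no sensitive pattern. Its \emph{$k$-list} is the sequence of its
$\#$-free substrings of length $k$, from left to right and with repetitions. Let
$N_1,\dots,N_m$ be the clean members of the $k$-list of $W$, in order; they are
read off the intervals in $\Order(n^2)$ time. A string over $\Sigma\cup\{\#\}$ is
\emph{feasible} if it is clean and its $k$-list is $N_1,\dots,N_m$.

\begin{problem}[{\AETFS}]
Given $W$, $k$ and $\mathcal S$, find a feasible string $X$ minimizing $d(X,W)$.
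\end{problem}

{\ETFS} is the special case in which every sensitive pattern has length $k$.

\paragraph*{Cost Vectors}
The \emph{cost vector} of a non-empty language $L$ is
\[
  \cv{L}[t]=\min_{X\in L}d(X,W[0\dd t)),\qquad 0\le t\le n .
\]
Clearly $\cv{L\cup L'}$ is the entrywise minimum of $\cv L$ and $\cv{L'}$.
Splitting an alignment in two gives
\begin{equation}\label{eq:split}
  \cv{LU}[t]=\min_{0\le j\le t}\bigl(\cv L[j]+d(U,W[j\dd t))\bigr)
\end{equation}
for every string $U$. Under unit costs, appending a letter to either string
changes their distance by at most $1$. In particular, consecutive entries of a
cost vector differ by at most $1$.

\paragraph*{Standard Tools}
We work on a word RAM and use three standard linear-time routines.
\begin{itemize}
\item For a string $Q$ of length at most $n$, the Z-algorithm~\cite{Gusfield} finds
the lengths of the longest common suffixes of $Q$ with all prefixes of $W$ in
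$\Order(n)$ time.
\item A double-ended queue maintains the minimum of a window of an array, and its
position, in $\Order(n)$ total time if both ends of the window only move right.
\item Starting from the set $\{0,\dots,n\}$, any $\Order(n)$ operations ``delete
$x$'' and ``find the largest element that is at most $x$'' take $\Order(n)$ total
time by interval union-find~\cite{GT}.
\end{itemize}
A balanced search tree in place of the last routine would give
$\Order(n^2\log n)$ in Theorem~\ref{thm:main}.

\section{Compact Profiles for Prefixes and Suffixes of Blocks}\label{sec:profiles}

A \emph{profile} of a string $U$ is a multiset $\Pi$ of at most $2n$ pairs
$(x,y)$, with $0\le x<y\le n$, such that for all $0\le j\le t\le n$,
\begin{equation}\label{eq:profile}
  d(U,W[j\dd t))=|U|-(t-j)+\bigl|\{(x,y)\in\Pi : j\le x,\ y\le t\}\bigr| .
\end{equation}

\subsection{Constructing Profiles}

\begin{lemma}\label{lem:profile}
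Profiles of all prefixes and suffixes of a non-empty string $Z$ can be computed
in $\Order(n|Z|)$ total time.
\end{lemma}

\begin{proof}
For a prefix $U$ of $Z$ and $1\le t\le n$, let
\[
  h_t(j)=d(U,W[j\dd t))-d(U,W[j\dd t-1))\in\{-1,0,1\},\qquad 0\le j<t .
\]
We show by induction on $|U|$ that every $h_t$ is non-increasing in $j$. For
$U=\varepsilon$ we have $h_t\equiv1$. Let $U\alpha$ be the next prefix, let
$h'_t$ be its functions, and put
\[
  v_t(j)=d(U\alpha,W[j\dd t))-d(U,W[j\dd t))\in\{-1,0,1\},\qquad 0\le j\le t .
\]
Then $v_t(t)=1$. With $e=[\alpha\ne W[t-1]]$, the usual recurrence for edit
distance says that on $0\le j<t$,
\[
  h'_t=\min\{e-v_{t-1},\ h_t-v_{t-1}+1,\ 1\},\qquad
  v_t=\min\{e-h_t,\ v_{t-1}-h_t+1,\ 1\}.
\]
So if $h_t$ is non-increasing and $v_{t-1}$ is non-decreasing, then $h'_t$ is
non-increasing and $v_t$ is non-decreasing; the last value $v_t(t)=1$ respects
this. Since $v_0$ has a single value, induction on $t$ completes the step.

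Each of these functions thus has at most two jumps, and we store it in
$\Order(1)$ space. The two formulas take $\Order(1)$ time, because their
right-hand sides are constant on each of at most five intervals. Hence each
prefix takes $\Order(n)$ time.

Now write $h_y(j)=-1+[j\le x_y]+[j\le x'_y]$ with $-1\le x_y,x'_y<y$. Let $\Pi$
consist of those pairs $(x_y,y)$ and $(x'_y,y)$ whose first entry is
non-negative. Adding $h_{j+1}(j)+\dots+h_t(j)$ to $d(U,\varepsilon)=|U|$
gives~\eqref{eq:profile}. For the suffixes of $Z$, apply the same procedure to
the reversals of $Z$ and $W$, and map each pair $(x,y)$ to $(n-y,n-x)$.
\end{proof}

\subsection{Answering Queries}

\begin{lemma}\label{lem:append}
Given $\cv L$ and a profile $\Pi$ of $U$, we can compute $\cv{LU}$ in $\Order(n)$
time. For any one $t$, we can also find a minimizing $j$ in~\eqref{eq:split} in
$\Order(n)$ time.
\end{lemma}

\begin{proof}
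Start with the array $A[j]=\cv L[j]+j$, which is non-decreasing with steps of at
most $2$. Bucket sort $\Pi$ by $y$ and, for each pair $(x,y)$ in this order, add
$1$ to $A[0],\dots,A[x]$. Once exactly the pairs with $y\le t$ have been
processed, \eqref{eq:split} and~\eqref{eq:profile} give
\[
  \cv{LU}[t]=|U|-t+\min_{j\le t}A[j].
\]
The entries $A[t]\le\dots\le A[n]$ are still untouched, so this minimum is the
minimum of the whole array. It remains to maintain that.

Let $\mu[j]=\min\{A[j],\dots,A[n]\}$. We store only $\mu[0]$, together with
$\mu[j+1]-\mu[j]$ \emph{tokens} at each position $j<n$. Processing $(x,y)$ leaves
$\mu[j]$ unchanged for $j>x$, and replaces it by $\min\{\mu[j]+1,\mu[x+1]\}$ for
$j\le x$. Thus $\mu[j]$ grows by $1$ precisely when some position from $j$ to $x$
holds a token. The update is therefore: \emph{if there is a token at a position at
most $x$, remove a rightmost such token and add $1$ to $\mu[0]$.} With interval
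union-find on the positions holding tokens, all updates take $\Order(n)$ time.

For a fixed $t$, suffix sums over the pairs with $y\le t$
evaluate~\eqref{eq:profile} for all $j$ in $\Order(n)$ time. This gives the
second claim.
\end{proof}

\section{Sensitive Patterns of Arbitrary Lengths}\label{sec:arbitrary}

For $0\le b\le m$, let $E_b$ be the set of clean strings with $k$-list
$N_1,\dots,N_b$. So $E_m$ is the set of feasible strings. We call the members of
$\Delta=E_0$ \emph{gadgets}. Patterns longer than $k$ restrict which $N_i$ may be
merged, and patterns shorter than $k$ restrict the gadgets. We treat the two in
turn.

\subsection{Long Sensitive Patterns}\label{sec:long}

Let $y_i$ be the last letter of $N_i$, and let $Y(a,b]=y_{a+1}\cdots y_b$. For
$1\le a\le b\le m$, call $(a,b)$ \emph{valid} if the string $P_{a,b}=N_aY(a,b]$ is
clean and has $k$-list $N_a,\dots,N_b$. Every $(b,b)$ is valid. If $(a,b)$ is valid
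and $a\le a'\le b'\le b$, then $P_{a',b'}$ is a substring of $P_{a,b}$ and
$(a',b')$ is valid. So there is a non-decreasing function $\ell$ such that $(a,b)$
is valid exactly when $\ell(b)\le a\le b$.

\paragraph*{Computing $\ell$}
We have $\ell(1)=1$, and we find each further $\ell(b)$ in $\Order(n)$ time. If the
last $k-1$ letters of $N_{b-1}$ are not the first $k-1$ letters of $N_b$, then
$\ell(b)=b$. Otherwise let $Q=P_{\ell(b-1),b}$, which has length at most $n$. A
sensitive pattern can occur in $Q$ only as a suffix, and after one run of the
Z-algorithm we can test each pattern in constant time. If none is a suffix, then
$\ell(b)=\ell(b-1)$. If the shortest such suffix has length $\lambda$, then
$\ell(b)$ is the least $a$ with $k+b-a<\lambda$.

\paragraph*{The Recurrence}
Define $F_1=(\{\varepsilon\}\cup E_0\#)N_1$ and $F_a=E_{a-1}\#N_a$ for $a>1$. Then,
for $b\ge1$,
\begin{equation}\label{eq:rec}
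  E_b=M_b\cup M_b\#\Delta,\qquad\text{where}\qquad
  M_b=\bigcup_{a=\ell(b)}^{b}F_a\,Y(a,b].
\end{equation}
Indeed, cut a string of $E_b$ at its letters $\#$, and consider the last part of
length at least $k$. This part is $P_{a,b}$ for a valid pair $(a,b)$. What precedes
it lies in $E_{a-1}\#$, or is empty, in which case $a=1$. What follows it lies in
$\#\Delta$ or is empty. Conversely, every string of this form is in $E_b$, since
neither a sensitive pattern nor a member of a $k$-list contains $\#$.

\paragraph*{Sharing the Unions}
As written, \eqref{eq:rec} may take quadratically many operations. A
\emph{program} is a sequence of languages that starts with $\{\varepsilon\}$, in
which every later language is $L\cup L'$, $L\Delta$ or $LU$, for earlier languages
$L,L'$ and a string $U$.

\begin{lemma}\label{lem:program}
In $\Order(n^2)$ time we can construct a program of length $\Order(n)$ that ends
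with $E_m$, and a set of strings (\emph{blocks}) of total length $\Order(n)$, such
that every string $U$ appended by the program is a prefix or a suffix of a block.
\end{lemma}

\begin{proof}
The first \emph{checkpoint} is $1$. After a checkpoint $c$, the next one is the
least $b$ with $\ell(b)>c$, if there is one. The blocks are the parts of
$y_1\cdots y_m$ when it is cut after every checkpoint, the parts of $W$ when it is
cut after every $k$ letters, and the single letters $\#,y_1,\dots,y_m$. Each $N_a$
is a suffix of a block of $W$ followed by a possibly empty prefix of the next, so
it can be appended in two steps.

Fix $b$. Let $c$ be the last checkpoint with $c\le b$, and let $c^-$ be the
checkpoint before $c$, or $0$ if $c=1$. By the choice of the checkpoints,
\[
  c^-<\ell(c)\le\ell(b)\le c\le b .
\]
We may therefore split the union in~\eqref{eq:rec} at $c$. Put
\[
  B_a=\bigcup_{i=a}^{c}F_i\,Y(i,c]\quad(c^-<a\le c),\qquad
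  C_b=\bigcup_{i=c}^{b}F_i\,Y(i,b].
\]
Then $B_c=C_c=F_c$, and
\begin{align*}
  B_a&=F_a\,Y(a,c]\ \cup\ B_{a+1} &&(c^-<a<c),\\
  C_b&=C_{b-1}\,y_b\ \cup\ F_b &&(b>c),\\
  M_b&=B_{\ell(b)}\,Y(c,b]\ \cup\ C_b .
\end{align*}
Here $Y(a,c]$ is a suffix of a block and $Y(c,b]$ is a prefix of a block.

The program first forms $E_0=\{\varepsilon\}\Delta$. For $b=1,\dots,m$, it then
forms $F_b$; next $B_b,B_{b-1},\dots,B_{c^-+1}$ if $b$ is a checkpoint; and finally
$C_b$, $M_b$ and $E_b$. The ranges $c^-<a\le c$ of different checkpoints are
disjoint, so there are at most $m$ languages $B_a$. Every language named here takes
$\Order(1)$ steps.
\end{proof}

\subsection{Short Sensitive Patterns}

Let $s(t)$ be the least $j$ such that $W[j\dd t)$ is clean and shorter than $k$.
The function $s$ is non-decreasing. We compute it once, in $\Order(n^2)$ time, from
the intervals of $\mathcal S$.

\begin{lemma}\label{lem:gadget}
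Given $u=\cv L$, we can compute $g=\cv{L\Delta}$ in $\Order(n)$ time.
\end{lemma}

\begin{proof}
With $g[-1]=\infty$, we claim that
\begin{equation}\label{eq:gadget}
  g[t]=\min_{s(t)\le j\le t}\ \min\{u[j],\ g[j-1]+1\}.
\end{equation}
This is a sliding-window minimum, so the claim implies the lemma. Each term is an
upper bound on $g[t]$, because $L\,W[j\dd t)$ and $L\Delta\#W[j\dd t)$ are contained
in $L\Delta$.

For the converse, take an alignment attaining $g[t]$, in which a gadget $G$ is
aligned with $V=W[i\dd t)$ at cost $e$. In $V$, overwrite with $\#$ every letter
that is deleted, is substituted, or comes directly after an insertion. At most $e$
letters are overwritten. Every $\#$-free substring of the result also occurs in $G$,
so the result is a gadget. We may thus assume that $G$ is $V$ with some letters
overwritten by $\#$, each at cost $1$. If there are none, then $i\ge s(t)$ and the
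total cost is at least $u[i]$. Otherwise let $W[j-1]$ be the last one. Then
$j\ge s(t)$ and the total cost is at least $g[j-1]+1$.
\end{proof}

\section{The Algorithms}\label{sec:algorithms}

\subsection{{\ETFS} and {\AETFS} in $\Order(n^2)$ Time}\label{sec:unit}

Construct the program and the blocks of Lemma~\ref{lem:program}, and compute
profiles of all prefixes and suffixes of the blocks by Lemma~\ref{lem:profile}.
Starting from $\cv{\{\varepsilon\}}[t]=t$, compute the cost vector of each language
of the program: by an entrywise minimum for $L\cup L'$, by Lemma~\ref{lem:append}
for $LU$, and by Lemma~\ref{lem:gadget} for $L\Delta$. The optimal distance is
$\cv{E_m}[n]$.

\paragraph*{Tracing Back}
Start at entry $n$ of $E_m$ and write the output from right to left. At a union,
move to an operand that attains the current entry. At $LU$, write $U$ and move to
the entry $j$ of $L$ given by Lemma~\ref{lem:append}. At $L\Delta$, follow the stored
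minimizers of~\eqref{eq:gadget}; they spell a gadget and lead to an entry of $L$. On
reaching $\{\varepsilon\}$, we have written a string $X\in E_m$ with
$d(X,W)=\cv{E_m}[n]$.

\paragraph*{Time Complexity}
The blocks have total length $\Order(n)$, so their profiles take $\Order(n^2)$ time.
Each of the $\Order(n)$ steps is evaluated in $\Order(n)$ time, and is traced back at
most once, also in $\Order(n)$ time. This proves our first theorem.

\mainthm*

\subsection{Weighted {\ETFS} in $\Order(n^2\log^2k)$ Time}\label{sec:weighted}

Let insertions, deletions and substitutions now cost $\wI,\wD,\wS>0$, and let all
sensitive patterns have length $k$. Recurrence~\eqref{eq:rec} does not depend on the
costs. Only a failed overlap can now prevent a merge, so $\ell(b)$ is either $b$ or
$\ell(b-1)$. Accordingly, $M_b$ is either $F_b$ or $M_{b-1}y_b\cup F_b$. We obtain a
program of length $\Order(n)$ that appends only single letters, $\Delta$, and the
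strings $N_a$. A single letter is one row of the usual edit distance table and takes
$\Order(n)$ time. Two lemmas cover the other cases.

\begin{lemma}\label{lem:wgadget}
In weighted {\ETFS}, we can compute $g=\cv{L\Delta}$ from $u=\cv L$ in $\Order(n)$
time.
\end{lemma}

\begin{proof}
Let $L'=L\cup L\Delta\#$ and $f=\cv{L'}$, and let entries with negative indices be
$\infty$. Every string over $\Sigma$ shorter than $k$ is now clean, so $L\Delta$ is
$L'$ followed by an arbitrary such string. The best such string is at distance
$\wD\cdot\max\{0,t-j-k+1\}$ from $W[j\dd t)$. As $f[j+1]\le f[j]+\wD$, the indices
$j\le t-k$ are not needed, which gives the first of the equations
\[
  g[t]=\min_{t-k<j\le t}f[j],\qquad
  f[t]=\min\{u[t],\ f[t-1]+\wD,\ g[t-1]+\wS,\ g[t]+\wI\}.
\]
The second follows from the last operation of an alignment. Since $f[t]<f[t]+\wI$,
we may replace $g[t]$ in it by $\min_{t-k<j<t}f[j]$. Both vectors are then filled
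from left to right with sliding-window minima.
\end{proof}

\begin{lemma}\label{lem:wappend}
After $\Order(n^2\log^2k)$ preprocessing time, we can compute $\cv{LN_a}$ from $\cv L$,
with a minimizing $j$ in~\eqref{eq:split} for each entry, in $\Order(n\log^2k)$ time.
\end{lemma}

\begin{proof}
Consider the grid in which node $(i,t)$ has an edge of cost $\wI$ down to $(i+1,t)$,
an edge of cost $\wD$ right to $(i,t+1)$, and an edge of cost
$\wS\cdot[W[i]\ne W[t]]$ to $(i+1,t+1)$. The distance from $(p,j)$ to $(q,t)$ is
$d(W[p\dd q),W[j\dd t))$. For each power of two $r\le k$, tile the grid with
\emph{squares} of side $r$, neighbours sharing a side; pad $W$ at its end so that
they fit. The \emph{inputs} of a square are the nodes of its left and top sides, and
its \emph{outputs} are those of its bottom and right sides. Order both along the
boundary from the bottom-left corner to the top-right corner. The \emph{table} of a
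square lists the distances from its inputs to its outputs.

Suppose that nodes carry finite values. To \emph{relax} a square is to lower the value
of each output $z$ to $\min_x(\mathrm{value}(x)+\mathrm{dist}(x,z))$, over all inputs
$x$, if this is smaller. The first minimizing input is non-decreasing in $z$. For if
outputs $z<z'$ had first minimizers $x>x'$, then shortest paths from $x$ to $z$ and
from $x'$ to $z'$ would share a node, by planarity. Exchanging their tails preserves
the total cost, so $x'$ would also be a minimizer for $z$, a contradiction. Given the
table, we can therefore scan the inputs for the middle output and recurse on both
sides of its first minimizer. This relaxes the square in $\Order(r\log k)$ time.

We build the tables for increasing $r$, the case $r=1$ being immediate. Let $K$ be a
number larger than every finite cost that occurs. To find the distances from one
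input, give it the value $0$ and give all other boundary nodes of the four quadrants
the value $K$. Relax the quadrants row by row, from left to right. Every path visits
the quadrants in this order, so each output ends up with its distance, or with $K$ if
it is unreachable. A table thus takes $\Order(r^2\log k)$ time. There are
$\Order(n^2/r^2)$ squares for each of the $\Order(\log k)$ values of $r$, as required.

Now let $N_a=W[p\dd p+k)$. The rows from $p$ to $p+k$ split into $\Order(\log k)$
strips, each of them a row of squares of one size. Put $\cv L$ on row $p$ and $K$ on
all other boundary nodes of these squares, and relax them row by row, from left to
right. By~\eqref{eq:split}, row $p+k$ then holds $\cv{LN_a}$. A strip takes
$\Order(n\log k)$ time. To obtain the minimizers, let each value carry the column of
row $p$ from which it came.
\end{proof}

\paragraph*{Time Complexity}
Each of the $\Order(n)$ steps takes $\Order(n\log^2k)$ time. We store the minimizers
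and trace back as in Section~\ref{sec:unit}. This proves our second theorem.

\weightedthm*

\end{document}
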